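\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xh}{\hat{\mathcal{X}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Morse indices in the $n$-body problem]{An Elementary Computation of the
Morse Indices of Collision, Parabolic and Hyperbolic Solutions of the Newtonian
$n$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hu, Ou and Yu determined when an $n$-body solution joining total collisions or
parabolic/hyperbolic infinities has finite Morse index, how fast the index grows
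when it is infinite, and its exact value for homothetic solutions. We give a
short proof of all these results that uses only calculus and Fourier sine
series. The new ingredient is a Hardy inequality along rectilinear Kepler motion
which holds with the same constant at every energy. The growth rate is obtained
with a corrected numerical factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $n\ge2$ masses $m_i>0$ with positions $q_i\in\rr^d$, $d\ge1$, moving
according to
\begin{equation}\label{eq:Newton}
M\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},
\end{equation}
where $M=\mathrm{diag}(m_1I_d,\dots,m_nI_d)$. We work in the space
$\X=\{q:\sum_im_iq_i=0\}$, of dimension $n^*=d(n-1)$, and write $\Xh$ for its
collision-free part. \emph{From now on, the inner product and the norm on $\X$
are those of the mass metric}, $\lan u,v\ran=u^TMv$. Put
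\[
r=|q|,\qquad s=q/r\in\E:=\{|q|=1\},\qquad H_0=\tfrac12|\dot q|^2-U(q).
\]

Solutions of \eqref{eq:Newton} are critical points of the action
$\int\frac12|\dot q|^2+U(q)\,dt$. Minimax methods come with bounds on the Morse
index, and such bounds can be used to limit the number of collisions \cite{Yu}.
One therefore wants to know the index of solutions that run into a collision or
escape to infinity. We use the definitions of Hu, Ou and Yu \cite{HOY}.

\begin{defi}\label{def:ends}
Let $q\in C^2((T^-,T^+),\Xh)$ solve \eqref{eq:Newton}. An end $T\in\{T^-,T^+\}$
is called
\begin{enumerate}
\item a \textbf{total collision}, if $T$ is finite and $q(t)\to0$ as $t\to T$;
\item a \textbf{parabolic infinity}, if $T$ is infinite, all mutual distances
tend to infinity and $\dot q(t)\to0$;
\item a \textbf{hyperbolic infinity}, if $T$ is infinite and the velocities
$\dot q_i(t)$ tend to pairwise distinct limits.
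\end{enumerate}
We set $\beta(t)=|t-T|$ in the first case and $\beta(t)=|t|$ in the other two.
The solution is \textbf{doubly asymptotic} if each end is of one of these types.
\end{defi}

The operator $P(q)=M^{-1}D^2U(q)$ maps $\X$ to itself, is self-adjoint, and is
homogeneous of degree $-3$ in $q$. The second variation of the action on a
compact interval $J\subset(T^-,T^+)$ is
\begin{equation}\label{eq:Q}
Q(\xi;J)=\int_J|\dot\xi|^2+\lan P(q(t))\xi,\xi\ran\,dt .
\end{equation}

\begin{defi}
For $J=[t_1,t_2]$, let $m^-(q;t_1,t_2)$ be the largest dimension of a subspace
of $H_0^1(J,\X)$ on which $Q(\,\cdot\,;J)$ is negative definite. Extension by
zero shows that this number is nondecreasing in $J$. Its limit as $t_1\to T^-$
and $t_2\to T^+$ is the \textbf{Morse index} $m^-(q;T^-,T^+)$.
\end{defi}

A point $s_0\in\E\cap\Xh$ is a \emph{normalized central configuration} if
$\nabla U(s_0)=-U(s_0)Ms_0$. In that case Euler's identity
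$D^2U(s_0)s_0=-2\nabla U(s_0)$ shows that $s_0$ is an eigenvector of
$P(s_0)+U(s_0)I$, with eigenvalue $\lambda_0:=3U(s_0)$. The restriction of this
operator to $s_0^\perp=T_{s_0}\E$ is the Hessian $M^{-1}D^2U|_\E(s_0)$, whose
eigenvalues we denote by $\lambda_1\le\dots\le\lambda_{n^*-1}$. So $\X$ has an
orthonormal basis with
\begin{equation}\label{eq:basis}
P(s_0)e_i=(\lambda_i-U(s_0))\,e_i,\qquad 0\le i\le n^*-1 .
\end{equation}

\begin{defi}
The configuration $s_0$ is \textbf{spiral} if $\lambda_i<-U(s_0)/8$ for some
$i$, and \textbf{non-spiral} otherwise. It is \textbf{strictly non-spiral} if
$\lambda_i>-U(s_0)/8$ for all $i$.
\end{defi}

The following are the two main theorems of \cite{HOY}.

\begin{thm}\label{thm:main}
Let $q\in C^2((T^-,T^+),\Xh)$ be a doubly asymptotic solution.
\begin{enumerate}
\item[(a).] Suppose that $T^+$ is a total collision or a parabolic infinity at
which $s(t)$ tends to a normalized central configuration $s_0$. Then for every
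$t_1\in(T^-,T^+)$,
\begin{equation}\label{eq:rate}
\lim_{t_2\to T^+}\frac{m^-(q;t_1,t_2)}{|\ln\beta(t_2)|}
=\frac{\sqrt2}{3\pi}\sum_{\lambda_i<-U(s_0)/8}
\sqrt{-\frac18-\frac{\lambda_i}{U(s_0)}}\,.
\end{equation}
The same holds at $T^-$, with $m^-(q;t_2,t_1)$ in the numerator. In particular
$m^-(q;T^-,T^+)=+\infty$ if $s_0$ is spiral.
\item[(b).] Suppose that each end is either a hyperbolic infinity, or a total
collision or parabolic infinity at which $s(t)$ tends to a strictly non-spiral
central configuration. Then $m^-(q;T^-,T^+)$ is finite.
\end{enumerate}
\end{thm}

\begin{rem}
In the arXiv version of \cite{HOY} the factor in \eqref{eq:rate} is printed as
$\frac1{3\sqrt2\pi}$, which is half of the true value. The discrepancy comes
from Lemma 2.1(a) there, where the limit of $r^3/\beta^2$ is given as $18U(s_0)$
instead of $\frac92U(s_0)$. Remark \ref{rem:check} checks \eqref{eq:rate} on an
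explicit solution. For collisions, \eqref{eq:rate} agrees with
\cite[Theorem A]{HPW2}.
\end{rem}

\begin{thm}\label{thm:homo}
Let $q(t)=r(t)s_0$ be a homothetic solution of energy $H_0$, on its maximal
interval $(T^-,T^+)$. If $s_0$ is non-spiral, then
\[
m^-(q;T^-,T^+)=\begin{cases}
\#\{i:\lambda_i<0\},&\text{if } H_0<0,\\
0,&\text{if } H_0\ge0.
\end{cases}
\]
\end{thm}

Barutello and Secchi \cite{BS} showed that a spiral collision has infinite
index. Barutello, Hu, Portaluri and Terracini \cite{BHPT} treated parabolic ends
as well, and proved finiteness in the strictly non-spiral case. The proofs in
\cite{HOY} use two systems of McGehee coordinates, the Maslov and H\"ormander
indices, stable and unstable subspaces, and a perturbation argument for the case
$\lambda_1=-U(s_0)/8$. Ou and Portaluri \cite{OP} studied collapsing homothetic
arcs, again through the Maslov index.

The work closest to our proof of Theorem \ref{thm:main} is that of Hu, Portaluri
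and Wu. In \cite{HPW1} they recover the finiteness and infiniteness criteria
from an index theory for Bessel-type operators. In \cite{HPW2} they obtain the
growth rate at collisions, including partial ones, by passing to logarithmic
time and counting Dirichlet eigenvalues. We use the same mechanism, which goes
back to Kneser's oscillation test \cite{Kn}; see also \cite{KS}. For Theorem
\ref{thm:main} our gain is thus one of economy rather than of idea. Both parts,
at all three types of end, are read off from the single identity \eqref{eq:log}.
No self-adjoint extension, index theorem or quoted collision estimate is needed.

For Theorem \ref{thm:homo} we know of no earlier proof that avoids the Maslov
index. We derive it from the inequality
\[
\int\dot y^2\,dt\ \ge\ \frac98\,U(s_0)\int\frac{y^2}{r^3}\,dt ,
\]
valid for $y$ vanishing at the ends of an interval on which $r$ is monotone. It
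is proved by completing one square, it does not involve the energy, and it
covers the case $\lambda_1=-U(s_0)/8$ with no further argument.

Section \ref{sec:asy} puts the second variation into a normal form near an end.
Theorem \ref{thm:main} is proved in Section \ref{sec:index}, and Theorem
\ref{thm:homo} in Section \ref{sec:homo}.

\medskip
\textbf{Notations}. When a central configuration $s_0$ is under discussion we
write $b=U(s_0)$. We put $x_+=\max\{x,0\}$, and $\#F$ is the cardinality of $F$.
Every upper bound for an index will come from the following observation.
\begin{itemize}
\item[$(*)$] If a quadratic form is nonnegative on a subspace cut out by $k$
linear equations, then its index is at most $k$.
\end{itemize}
Indeed, every subspace of dimension $k+1$ contains a nonzero solution of the
equations.

\section{The second variation near an end}\label{sec:asy}

Fix an end $T$ of $q$, and set
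\[
K(t)=\beta(t)^2P(q(t))+\tfrac14I .
\]

\subsection{Asymptotic estimates}
The limit \eqref{eq:Sundman} below is the classical estimate of Sundman
\cite{Su} and Sperling \cite{Sp}. When $s(t)$ converges it has a short proof,
which we include.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item[(a).] If $T$ is a total collision or a parabolic infinity at which $s(t)$
tends to a normalized central configuration $s_0$, then
\begin{equation}\label{eq:Sundman}
\lim_{t\to T}r^3/\beta^2=\tfrac92\,b ,
\end{equation}
and $K(t)$ tends to the operator $C$ given in the basis \eqref{eq:basis} by
\begin{equation}\label{eq:ci}
Ce_i=c_ie_i,\qquad c_i=\frac29\Big(\frac18+\frac{\lambda_i}{b}\Big).
\end{equation}
\item[(b).] If $T$ is a hyperbolic infinity, then $K(t)\to\frac14I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). We have $H_0r\to0$, because $r\to0$ at a collision and $H_0=0$ at a
parabolic infinity. By \eqref{eq:Newton} and the homogeneity of $U$, the moment
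of inertia $\I=r^2$ satisfies $\ddot\I=2|\dot q|^2-2U(q)=4H_0+2U(s)/r$. Hence
$r\ddot\I\to2b>0$. So $\dot\I=2r\dot r$ is strictly increasing near $T$, and
therefore $\dot r\ne0$ near $T$. There
\[
\frac{\frac{d}{dt}(r^2\dot r^2)}{\frac{d}{dt}r}=r\ddot\I\longrightarrow2b .
\]
At a collision, $r\to0$ and $r^2\dot r^2\le r^2|\dot q|^2=2H_0r^2+2rU(s)\to0$.
At a parabolic infinity, $r\to\infty$. In both cases l'H\^opital's rule gives
$r\dot r^2\to2b$, that is, $|\frac{d}{dt}r^{3/2}|\to\frac32\sqrt{2b}$. As
$\dot r$ has constant sign near $T$, integration gives \eqref{eq:Sundman}.
Consequently
\[
K=\frac{\beta^2}{r^3}P(s)+\frac14I\longrightarrow\frac{2}{9b}P(s_0)+\frac14I ,
\]
and \eqref{eq:ci} follows from \eqref{eq:basis}.

(b). The limiting velocities are distinct, so $q/|t|$ converges to a point of
$\Xh$. Thus $t^2P(q)=|t|^{-1}P(q/|t|)\to0$.
\end{proof}

\subsection{Logarithmic time}
Let $J\subset(T^-,T^+)$ be a compact interval on which $\beta>0$, and let $J'$
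be its image under $\sigma=\ln\beta(t)$. The substitution
$\xi(t)=\beta^{1/2}\eta(\sigma)$ is an isomorphism between $H^1_0(J,\X)$ and
$H^1_0(J',\X)$. Write $\eta'=d\eta/d\sigma$. Then
$\dot\xi=\pm\beta^{-1/2}(\eta'+\frac12\eta)$, $|dt|=\beta\,|d\sigma|$ and
$\int_{J'}\lan\eta',\eta\ran\,d\sigma=0$, so that
\begin{equation}\label{eq:log}
Q(\xi;J)=\int_{J'}|\eta'|^2+\lan K\eta,\eta\ran\,d\sigma,
\qquad\xi\in H^1_0(J,\X).
\end{equation}

\section{The Morse index of doubly asymptotic solutions}\label{sec:index}

Away from the ends we use the subdivision device of classical Morse theory
\cite[\S15]{Mi}.

\begin{lem}\label{lem:grid}
Every compact interval $J\subset(T^-,T^+)$ has a finite subset $F$, containing
its endpoints, such that $Q(\xi;J)\ge0$ whenever $\xi\in H^1(J,\X)$ vanishes
on $F$.
\end{lem}

\begin{proof}
Choose $R>0$ with $\|P(q(t))\|\le R^2$ on $J$, and let $F$ divide $J$ into
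pieces of length at most $\pi/R$. On each piece Wirtinger's inequality gives
$\int|\dot\xi|^2\ge R^2\int|\xi|^2$.
\end{proof}

\subsection{The spiral case}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By time reversal it suffices to treat $T^+$. Given $\vep>0$, use Lemma
\ref{lem:limit} to choose $t_\vep\in(t_1,T^+)$ such that $\beta>0$ and
$\|K-C\|\le\vep$ on $[t_\vep,T^+)$. Let $F$ be given by Lemma \ref{lem:grid} for
$[t_1,t_\vep]$.

For $t_2\in(t_\vep,T^+)$, put $J=[t_\vep,t_2]$ and write
$J'=[\sigma_0,\sigma_0+L]$. Given $\xi\in H^1_0(J,\X)$, expand the corresponding
$\eta$ as
\[
\eta=\sum_{i=0}^{n^*-1}\sum_{k\ge1}a_{ik}\sqrt{\frac2L}\,
\sin\Big(\frac{k\pi(\sigma-\sigma_0)}{L}\Big)e_i .
\]
By \eqref{eq:log} and Parseval's identity,
\[
\sum_{i,k}\Big(\frac{k^2\pi^2}{L^2}+c_i-\vep\Big)a_{ik}^2\ \le\ Q(\xi;J)\ \le\
\sum_{i,k}\Big(\frac{k^2\pi^2}{L^2}+c_i+\vep\Big)a_{ik}^2 .
\]
Let $N_\pm$ be the number of pairs $(i,k)$ with $k^2\pi^2/L^2+c_i\pm\vep<0$.

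The modes counted by $N_+$, extended by zero to $[t_1,t_2]$, span a space on
which $Q$ is negative definite. On the other hand, suppose that
$\xi\in H^1_0([t_1,t_2],\X)$ vanishes on $F$, hence at $t_\vep$, and that
$\xi|_J$ has $a_{ik}=0$ for every pair counted by $N_-$. Then $Q$ is nonnegative
both on $[t_1,t_\vep]$ and on $J$. By $(*)$,
\[
N_+\le m^-(q;t_1,t_2)\le N_-+n^*\,\#F .
\]
Now $N_\pm$ differs from $\frac L\pi\sum_i\sqrt{(-c_i\mp\vep)_+}$ by at most
$n^*$, and $F$ does not depend on $t_2$. Divide by $|\ln\beta(t_2)|$ and let
$t_2\to T^+$, so that $L\to\infty$ and $L/|\ln\beta(t_2)|\to1$. Then let
$\vep\to0$. We obtain
\[
\lim_{t_2\to T^+}\frac{m^-(q;t_1,t_2)}{|\ln\beta(t_2)|}
=\frac1\pi\sum_i\sqrt{(-c_i)_+}\,,
\]
which is \eqref{eq:rate} by \eqref{eq:ci}.
\end{proof}

\begin{rem}\label{rem:check}
The function $r=(9b/2)^{1/3}t^{2/3}$ solves $\ddot r=-b/r^2$, so $q=rs_0$ is a
solution. Along it the Jacobi equation in the direction $e_i$ is
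$\ddot y=(c_i-\frac14)\,y/t^2$. For $c_i<0$ this is solved by
$y=\sqrt t\,\sin(\sqrt{-c_i}\,\ln t)$, whose zeros are $\pi/\sqrt{-c_i}$ apart
in $\ln t$. This confirms the factor in \eqref{eq:rate}. The case does occur:
the Euler configuration of three equal masses in the plane has
$\lambda_1=-\frac75b$, with eigenvector $(\nu,-2\nu,\nu)$, where $\nu$ is normal
to the line of the masses.
\end{rem}

\subsection{The strict non-spiral case}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:limit}, at each end the corresponding $K(t)$ has a positive
definite limit. Choose $t^-<t^+$ so that the respective $\beta$ and $K$ satisfy
$\beta>0$ and $K\ge0$ on $(T^-,t^-]$ and on $[t^+,T^+)$. Let $F$ be given by
Lemma \ref{lem:grid} for $[t^-,t^+]$. Suppose that $t_1<t^-$, $t_2>t^+$, and
that $\xi\in H^1_0([t_1,t_2],\X)$ vanishes on $F$. Then $Q$ is nonnegative on
$[t^-,t^+]$ by the choice of $F$, and on the two outer intervals by
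\eqref{eq:log}. By $(*)$, $m^-(q;t_1,t_2)\le n^*\,\#F$ for all such $t_1,t_2$.
\end{proof}

\section{The Morse indices of homothetic solutions}\label{sec:homo}

Let $q=rs_0$ be homothetic, so that
\begin{equation}\label{eq:Kepler}
\ddot r=-b/r^2,\qquad\dot r^2=2H_0+2b/r .
\end{equation}
Here $P(q)=r^{-3}P(s_0)$. Writing $\xi=\sum_iy_ie_i$ in the basis
\eqref{eq:basis}, we get
\begin{equation}\label{eq:split}
Q(\xi;J)=\sum_{i=0}^{n^*-1}Q_{\lambda_i}(y_i),\qquad
Q_\lambda(y)=\int_J\dot y^2+\frac{\lambda-b}{r^3}\,y^2\,dt .
\end{equation}
We shall use Jacobi's way of completing the square: for $y\in H^1_0(J)$ and $w$
of class $C^1$ on the support of $y$, an integration by parts gives
\begin{equation}\label{eq:square}
\int_J\dot y^2+(\dot w+w^2)\,y^2\,dt=\int_J(\dot y-wy)^2\,dt .
\end{equation}
The choice $w=\dot r/r$ has $\dot w+w^2=-b/r^3$, and it yields
\begin{equation}\label{eq:rz}
Q_\lambda(rz)=\int_Jr^2\dot z^2+\frac\lambda r\,z^2\,dt,\qquad z\in H^1_0(J).
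\end{equation}
A second choice of $w$ gives the Hardy inequality announced in the introduction.

\begin{lem}\label{lem:Hardy}
If $\dot r\ne0$ in the interior of the compact interval $J\subset(T^-,T^+)$,
then
\[
\int_J\dot y^2\,dt\ \ge\ \frac{9b}8\int_J\frac{y^2}{r^3}\,dt
\qquad\text{for all }y\in H^1_0(J).
\]
Consequently $Q_\lambda\ge0$ on $H^1_0(J)$ for every $\lambda\ge-b/8$.
\end{lem}

\begin{proof}
By density we may assume that $y$ is supported in the interior of $J$. There,
put $X=\dot r/r$ and $Y=\ddot r/\dot r$. From $\ddot r=-b/r^2$ and
$\dddot r=2b\dot r/r^3$ we get
\[
XY=-b/r^3,\qquad\dot X=XY-X^2,\qquad\dot Y=-2XY-Y^2 .
\]
For $w=\frac{15}{16}X+\frac38Y$ it follows that
\[
\dot w+w^2=-\tfrac{15}{256}X^2+\tfrac{57}{64}XY-\tfrac{15}{64}Y^2
=\tfrac98XY-\tfrac{15}{256}(X+2Y)^2\le-\frac{9b}{8r^3}.
\]
Insert this in \eqref{eq:square}.
\end{proof}

\begin{rem}
For $H_0=0$ and $r=(9b/2)^{1/3}t^{2/3}$ one finds $w=1/(2t)$, and the lemma is
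Hardy's inequality $\int\dot y^2\ge\frac14\int y^2/t^2$. The lemma also shows
that every non-spiral homothetic arc on which $r$ is monotone has index zero,
which for collapsing arcs is the result of \cite{OP}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:homo}]
If $H_0\ge0$, then $\dot r$ never vanishes, by \eqref{eq:Kepler}. So every term
in \eqref{eq:split} is nonnegative by Lemma \ref{lem:Hardy}, and the index is
zero.

Let $H_0<0$ and $\ell=\#\{i:\lambda_i<0\}$. By \eqref{eq:Kepler},
$r\le b/|H_0|$ and $\ddot r\le-H_0^2/b$. Hence $T^\pm$ are finite, both ends are
total collisions, and $\dot r$ has exactly one zero $t_*$.

For the upper bound, take $J$ with $t_*$ in its interior, and impose the $\ell$
equations $y_i(t_*)=0$, one for each $\lambda_i<0$. For these $i$, Lemma
\ref{lem:Hardy} applied on either side of $t_*$ gives
$Q_{\lambda_i}(y_i)\ge0$. For the other $i$ the same inequality follows from
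\eqref{eq:rz}. By $(*)$, the index is at most $\ell$.

For the lower bound, let $\rho(t)=\min\{t-T^-,T^+-t\}$ and
$z_\delta=\min\{1,(\rho/\delta-1)_+\}$ for small $\delta>0$. The derivative
$\dot z_\delta$ has modulus at most $1/\delta$ and is supported where
$\delta\le\rho\le2\delta$. On that set $r^2=O(\delta^{4/3})$ by
\eqref{eq:Sundman}. Thus $\int r^2\dot z_\delta^2\,dt=O(\delta^{1/3})$, while
$\int z_\delta^2/r\,dt$ is positive and increases as $\delta$ decreases. By
\eqref{eq:rz}, for $\delta$ small enough, $Q_{\lambda_i}(rz_\delta)<0$ for every
$\lambda_i<0$. By \eqref{eq:split}, $Q$ is then negative definite on the
$\ell$-dimensional span of the variations $rz_\delta e_i$ with $\lambda_i<0$.
So the index equals $\ell$.
\end{proof}

\end{document}
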